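\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\bf Absence of blow-up in a two-dimensional model of urban crime: radial solutions and fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether solutions of the planar burglary model of Short et al.\ can blow up. At the sensitivity $\chi=2$ prescribed by the model, global classical solutions were known only for small data. We prove that radially symmetric solutions never blow up, whatever the data, the sensitivity and the diffusivities. Without symmetry, we obtain the same conclusion when the diffusivity of the attractiveness exceeds a threshold that is independent of the data. In both proofs, a Harnack-type inequality allows us to turn the advection into a reaction term.
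\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with the system
\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla\log v)-uv+f &\text{ in }(0,+\infty)\times\Omega,\\
v_t=\eta\Delta v-v+uv+g &\text{ in }(0,+\infty)\times\Omega,\\
\partial_\nu u=\partial_\nu v=0 &\text{ on }(0,+\infty)\times\partial\Omega,\\
u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0 &\text{ in }\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a smooth bounded domain and $\chi,\eta>0$. The sources $f,g\in C^1([0,+\infty)\times\overline\Omega)$ are non-negative and bounded. The initial data belong to $W^{1,\infty}(\Omega)$, with $u_0\ge0$ and $v_0>0$ in $\overline\Omega$. By~\cite{Amann}, there is a unique classical solution on a maximal interval $[0,T_*)$. It satisfies $u\ge0$ and $v\ge e^{-t}\min v_0$, and $u+v$ is unbounded if $T_*<+\infty$.

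With $\chi=2$, this is the model of residential burglary of Short et al.~\cite{Short}. The function $u$ is the density of offenders and $v$ is the attractiveness of a site. Offenders move towards attractive sites, and burglaries, which occur at the rate $uv$, make a site more attractive. This feedback creates hot spots. Local well-posedness goes back to~\cite{RB}, and global existence holds in one space dimension~\cite{RW1,WWF}. Whether a hot spot can become singular in the plane has remained open, even for radial solutions. The feedback is stronger than in the Keller--Segel system, because $z=\log v$ solves
\begin{equation}\label{eqz}
z_t=\eta\Delta z+\eta|\nabla z|^2+u-1+g/v,
\end{equation}
with an additional positive quadratic term. One might thus expect blow-up above a critical mass, and numerical evidence for singular structures is reported in~\cite{RW2}.

We rule out blow-up in two situations, with no restriction on the size of the data. The bounds are uniform in time under the condition
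\begin{equation}\label{hypg}
\liminf_{t\to+\infty}\int_\Omega g(t,x)\,dx>0.
\end{equation}

\subsection{Radial solutions}

The first theorem settles the radial problem.

\begin{theorem}\label{thm:radial}
Let $\chi>0$ and $\eta>0$ be arbitrary. Assume that $\Omega$ is a disc centered at $0$ and that $u_0$, $v_0$, $f$ and $g$ are radially symmetric in $x$. Then $T_*=+\infty$. If~\eqref{hypg} holds, then $u$ and $v$ are bounded in $[0,+\infty)\times\overline\Omega$.
\end{theorem}

Let us compare this with earlier work, most of which takes $\eta=1$. The closest result is that of Winkler~\cite{Winkler}, who constructed global radial solutions for every $\chi>0$. These are renormalized solutions, a notion which does not exclude blow-up of $u$. Global classical solutions in the plane were obtained for weak sensitivity ($\chi<1$ in~\cite{Freitag}) and under smallness conditions on the data and the sources~\cite{AKL,TW}. The other large-data results known to us either concern generalized solutions or change the equations. The changes include a saturation of the attractiveness~\cite{MPS}, porous medium diffusion~\cite{RW2} and logistic damping~\cite{Heihoff,Le,LX}. We refer to~\cite{Le} for a recent account.

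\subsubsection*{Turning advection into reaction}

Our strategy has parallels with the work of Hamel and Henderson~\cite[Theorem~1.2 and Lemma~2.2]{HH} on Fisher-KPP fronts with a drift that depends on the solution. They bound the drift by means of a Harnack inequality with no waiting time, which extends one from~\cite{BHR}, and a version of it for the gradient. They then move the advection into the reaction term and compare with an equation from which the drift has disappeared.

Their Harnack inequality requires a bounded solution, which is what we have to prove. Here we only know that $v$ is bounded in $L^1$. We show that this still gives a Harnack inequality for $v$ with no waiting time, at about half of the dyadic scales (Lemma~\ref{lem:harnack}). At each of these scales, the advection becomes a harmless source term in the equation for the mass of $u$, and a fixed fraction of that mass fails to reach the next scale. The logarithmic estimates used along the way are of the type introduced by Nash and Moser~\cite{Moser}.

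\subsection{Solutions without symmetry}

\begin{theorem}\label{thm:fast}
For every $\chi>0$ and every smooth bounded domain $\Omega\subset\R^2$, there is $\eta_0>0$, depending only on $\chi$ and $\Omega$, such that the following holds for $\eta\ge\eta_0$. For all $u_0$, $v_0$, $f$ and $g$ as above, $T_*=+\infty$. If~\eqref{hypg} holds, then $u$ and $v$ are bounded in $[0,+\infty)\times\overline\Omega$.
\end{theorem}

Two comments are in order. Firstly, the dimensionless mass of the problem is $\eta^{-1}\int_\Omega u$. Since $\eta_0$ does not depend on the data, this mass is arbitrary in Theorem~\ref{thm:fast}. We know of no earlier result that covers all data for $\chi=2$ and some value of $\eta$.

Secondly, our theorems do not exhaust the problem. Non-symmetric solutions with $\eta<\eta_0$ are not covered, and we do not claim that $\eta_0\le1$. Both proofs use that a concentration of $u$ stays in place, either by symmetry or because $u$ is slow compared with $v$. We have not been able to exclude a rapidly moving concentration in general.

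The proof of Theorem~\ref{thm:fast} follows the strategy described above. A Harnack-type inequality for the gradient (Lemma~\ref{lem:gradient}) bounds $\nabla v$ in terms of the value of $v$ at a single point. After the advection has been turned into a reaction term, this shows that a large value of $u$ must have been present for a long time on the time scale of $v$. In the plane, this forces $v$ to grow, and the outcome is the pointwise bound $u\le Cv^{1/8}$.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} reduces both theorems to a bound on the mass of $u$ in small discs. This bound is obtained in Section~\ref{sec:radial} for radial solutions and in Section~\ref{sec:fast} for large $\eta$. The proofs of the two Harnack-type inequalities are postponed to Section~\ref{sec:lemmas}.

\section{A criterion for boundedness}\label{sec:prelim}

\subsection{Linear estimates}

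We write $B_r(x)$ for the closed disc of center $x$ and radius $r$, intersected with the closure of the spatial domain, and $B_r=B_r(0)$. Let $\Gamma(t,x,y)$ be the Neumann heat kernel of $\Omega$. It is symmetric in $(x,y)$, and there is $C_0\ge1$, depending only on $\Omega$, such that, for $0<t\le1$,
\begin{equation}\label{gauss}
\frac{e^{-C_0|x-y|^2/t}}{C_0t}\le\Gamma(t,x,y),\qquad
\Gamma(t,x,y)+\sqrt t\,|\nabla_y\Gamma(t,x,y)|\le\frac{C_0}{t}\,e^{-|x-y|^2/(C_0t)};
\end{equation}
see~\cite{GSC} and~\cite{EI}. These bounds hold on any bounded time interval, with another constant.

We also use two classical local estimates~\cite{Lieberman}. There are $\lambda_0>0$ and $C>0$, depending only on $\Omega$, with the following property. Let $r\le\lambda_0$, $x\in\overline\Omega$ and $Q=[t-r^2,t]\times B_r(x)$, and let $w\in C^{1;2}_{t;x}(Q)$ satisfy $\partial_\nu w=0$ on $\partial\Omega$. Then
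\begin{align}
w(t,x)&\le\frac C{r^4}\iint_Qw\qquad\text{if $w\ge0$ and $w_t-\Delta w\le r^{-2}w$ in $Q$},\label{loc1}\\
|\nabla w(t,x)|^2&\le\frac C{r^4}\iint_Q|\nabla w|^2+Cr^2\sup_Q|w_t-\Delta w|^2.\label{loc2}
\end{align}
The second one is the local gradient estimate for $w$ minus a constant, combined with the parabolic Poincar\'e inequality. All these estimates are invariant under parabolic scaling.

\subsection{Reduction to a bound on the local mass}

From now on, we assume that, for some $\delta>0$,
\begin{equation}\label{delta}
v\ge\delta\quad\text{ in }[0,T_*)\times\overline\Omega.
\end{equation}
This is automatic if $T_*<+\infty$. It also holds under~\eqref{hypg}, because Duhamel's formula and~\eqref{gauss} give $v(t,x)\ge c\int_{t-2}^{t-1}\int_\Omega g$ for $t\ge2$. Hence both theorems follow once we show that~\eqref{delta} implies the boundedness of $u$ and $v$ in $[0,T_*)\times\overline\Omega$.

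Set $t_1=\min\{1,T_*/2\}$. Unless stated otherwise, constants may depend on $\chi$, $\eta$, $\Omega$, $\delta$, $f$, $g$ and on the solution in $[0,t_1]$, but not on time. Since
\[
\frac d{dt}\int_\Omega u\le-\delta\int_\Omega u+\int_\Omega f
\quad\text{ and }\quad
\frac d{dt}\int_\Omega(u+v)=-\int_\Omega(u+v)+\int_\Omega(u+f+g),
\]
there is a constant $m$ such that
\begin{equation}\label{mass}
\int_\Omega(u+v)(t,x)\,dx\le m\quad\text{ for all }t\in[0,T_*).
\end{equation}

\begin{lem}\label{lem:criterion}
Assume that there are $\alpha\in(0,1]$ and $C>0$ such that
\begin{equation}\label{morrey}
\int_{B_r(x)}u(t,y)\,dy\le Cr^\alpha\quad\text{ for all }t\in[0,T_*),\ x\in\overline\Omega\text{ and }r>0.
\end{equation}
Then $u$ and $v$ are bounded in $[0,T_*)\times\overline\Omega$.
\end{lem}

\begin{proof}
Let $H_su(t,x)=s^{-1}\int_\Omega e^{-|x-y|^2/(C_0\eta s)}u(t,y)\,dy$. Summing~\eqref{morrey} over dyadic annuli gives $\|H_su(t,\cdot)\|_\infty\le Cs^{\alpha/2-1}$, while $\|H_su(t,\cdot)\|_1\le C$ by~\eqref{mass}. For $t\ge t_1$ and $0<h<t_1$, Duhamel's formula on $[t-h,t]$ yields
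\[
\|v(t,\cdot)\|_\infty\le Ch^{-1}+Ch^{\alpha/2}\max_{[0,t]\times\overline\Omega}v.
\]
Choosing $h$ small shows that $v$ is bounded.

Next, fix $p>2$ such that $a:=(1-\alpha/2)(1-1/p)<1/2$. By interpolation, $\|H_su(t,\cdot)\|_p\le Cs^{-a}$. Duhamel's formula and~\eqref{gauss} then give
\[
\|\nabla v(t,\cdot)\|_p\le C+C\int_0^{t_1/2}s^{-1/2-a}\,ds\le C\quad\text{ for }t\ge t_1/2.
\]
By~\eqref{delta}, the same bound holds for $\nabla\log v$. Finally, $\|\nabla_y\Gamma(s,x,\cdot)\|_{p/(p-1)}\le Cs^{-1/2-1/p}$. Thus, for $t\ge t_1$ and $0<h\le t_1/2$, Duhamel's formula for $u$ gives
\[
\|u(t,\cdot)\|_\infty\le Ch^{-1}+Ch^{1/2-1/p}\max_{[0,t]\times\overline\Omega}u,
\]
and we conclude by choosing $h$ small again.
\end{proof}

\section{Radial solutions: proof of Theorem~\ref{thm:radial}}\label{sec:radial}

Here $\Omega$ is the disc of radius $R$ centered at $0$, and the solution is radial by uniqueness. We fix $T\in[t_1,T_*)$. No constant below depends on $T$. For $s>0$, define
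\[
Q_s=\big([T-s^2,T]\cap[0,T]\big)\times B_s
\quad\text{ and }\quad
\beta(s)=\min_{Q_s}v.
\]
The function $\beta$ is non-increasing and $\beta\ge\delta$. Let $r_0=\min\{R,\sqrt{t_1}/2\}$. We call a radius $\rho\in(0,r_0]$ \emph{good} if
\begin{equation}\label{good}
\beta(s)\le16\,(1+\rho/s)^4\,\beta(\rho)\quad\text{ for all }s>0.
\end{equation}
At a good radius, $v$ is controlled by its minimum up to the top of the cylinder.

\begin{lem}\label{lem:harnack}
There is $C>0$ such that, for every good radius $\rho$,
\[
v(t,x)\le C\Big(\frac\rho{|x|}\Big)^4\min_{Q_\rho}v\quad\text{ for all }(t,x)\in Q_\rho\text{ with }x\ne0.
\]
\end{lem}

This lemma is proved in Section~\ref{sec:harnack}.

\subsection{Loss of mass at a good radius}

Define
\[
M(t,r)=\int_0^ru(t,s)\,s\,ds
\quad\text{ and }\quad
\mu(\rho)=\max\Big\{\rho,\ \max_{T-\rho^2\le t\le T}M(t,\rho)\Big\}.
\]
The function $\mu$ is non-decreasing on $(0,r_0]$, and it is bounded by~\eqref{mass}.

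\begin{lem}\label{lem:loss}
There are $\e\in(0,1/2]$ and $\rho_0\in(0,r_0]$ such that $\mu(\rho/2)\le(1-\e)\,\mu(\rho)$ for every good radius $\rho\le\rho_0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:loss}, from Lemma~\ref{lem:harnack}]
Let $\zeta(x)=(1-|x|^2/\rho^2)_+$, so that
\begin{equation}\label{zeta}
\int\zeta^2=\frac{\pi\rho^2}3,\qquad
\int_{\{|x|\ge\rho/2\}}\zeta^2=\frac{27}{64}\int\zeta^2,\qquad
\int|\nabla\zeta|^2=2\pi.
\end{equation}

We first bound the drift. By Lemma~\ref{lem:harnack}, the function $z=\log(v/\beta(\rho))$ satisfies $0\le z\le C+4\log(\rho/|x|)$ in $Q_\rho$. Multiplying~\eqref{eqz} by $\zeta^2$ and using Young's inequality, we find
\[
\frac d{dt}\int\zeta^2z\ge\frac\eta2\int\zeta^2|\nabla z|^2-2\eta\int|\nabla\zeta|^2-\int\zeta^2.
\]
Since $0\le\int\zeta^2z\le C\rho^2$ on $[T-\rho^2,T]$, it follows that
\begin{equation}\label{energy}
\int_{T-\rho^2}^T\int\zeta^2|\nabla z|^2\le C\rho^2.
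\end{equation}

We now turn to the mass. Integrating the equation for $u$ over $B_r$ gives
\[
M_t\le M_{rr}-\frac{M_r}r-\chi z_rM_r+\|f\|_\infty r^2.
\]
Let $\e\in(0,1/2]$ be chosen below, and take $\rho_0\le r_0$ with $\|f\|_\infty\rho_0^3\le\e$. Write $\mu=\mu(\rho)$ and set
\[
\phi(t,x)=\log\frac{(1+\e)\mu}{(1+\e)\mu-M(t,|x|)}\ \text{ in }Q_\rho,
\qquad L=\log\frac{1+\e}\e.
\]
Then $0\le\phi\le L$, $\phi(t,0)=0$ and $\phi_r\ge0$. Since $\mu\ge\rho$, we have $\|f\|_\infty\rho^2/(\e\mu)\le\rho^{-2}$. Hence
\begin{equation}\label{eqphi}
\begin{split}
\phi_t&\le\phi_{rr}-\frac{\phi_r}r-\phi_r^2-\chi z_r\phi_r+\frac1{\rho^2}\\
&\le\Delta\phi-\frac{2\phi_r}r-\frac12|\nabla\phi|^2+\frac{\chi^2}2|\nabla z|^2+\frac1{\rho^2}.
\end{split}
\end{equation}
The drift $\chi\nabla z$ now appears only through a source term, which is controlled by~\eqref{energy}.

We multiply~\eqref{eqphi} by $\zeta^2$ and integrate. On the one hand,
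\[
\int\zeta^2\Delta\phi\le\frac12\int\zeta^2|\nabla\phi|^2+2\int|\nabla\zeta|^2.
\]
On the other hand, since $\phi(t,0)=0$, $\phi_r\ge0$ and $\zeta$ is radially non-increasing,
\[
\int\zeta^2\phi\,dx=2\pi\int_0^\rho\phi_r(t,s)\Big(\int_s^\rho\zeta^2r\,dr\Big)ds
\le\pi\rho^2\int_0^\rho\phi_r\zeta^2\,ds=\frac{\rho^2}4\int\frac{2\phi_r}r\,\zeta^2\,dx.
\]
Therefore the average $\overline\phi(t)=\int\zeta^2\phi/\int\zeta^2$ satisfies
\[
\overline\phi\,'\le-\frac4{\rho^2}\,\overline\phi+\frac C{\rho^2}\Big(1+\int\zeta^2|\nabla z|^2\Big).
\]
Using~\eqref{energy} and $\overline\phi(T-\rho^2)\le L$, we obtain $\overline\phi(t)\le e^{-3}L+C_1$ for $t\in[T-\rho^2/4,T]$, where $C_1$ does not depend on $\e$. For such $t$, the monotonicity of $\phi$ in $r$ and~\eqref{zeta} give
\[
\phi(t,\rho/2)\le\frac{64}{27}\,\overline\phi(t)\le\frac L2+3C_1.
\]
Choose $\e$ so small that $L/2\ge3C_1+\log2$. Then $\phi(t,\rho/2)\le L-\log2$, which means that $M(t,\rho/2)\le(1-\e)\mu$. As $\rho/2\le(1-\e)\mu$ as well, the lemma follows.
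\end{proof}

\subsection{Counting the good radii}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
For integers $k\ge0$, let $\rho_k=2^{-k}\rho_0$ and $a_k=\log_2\beta(\rho_k)-4k$. We have $\delta\le\beta(\rho_k)\le m/(\pi\rho_k^2)$ by~\eqref{mass}, and $\beta$ is non-increasing. Thus
\[
a_0\ge-C,\qquad a_k\le C-2k,\qquad a_{k+1}\ge a_k-4.
\]
The sequence $A_k=\max_{j\ge k}a_j$ is non-increasing, and $A_0-A_N\ge2N-C$ for all $N$.

Suppose that $A_k>A_{k+1}$. Then $A_k=a_k$, so that $A_k-A_{k+1}\le a_k-a_{k+1}\le4$. Moreover, $\beta(\rho_j)\le(\rho_k/\rho_j)^4\beta(\rho_k)$ for all $j\ge k$. By the monotonicity of $\beta$, this implies that $\rho_k$ is good. Consequently, at least $N/2-C$ of the radii $\rho_0,\dots,\rho_{N-1}$ are good, and Lemma~\ref{lem:loss} gives $\mu(\rho_N)\le C(1-\e)^{N/2}$.

Since $T\in[t_1,T_*)$ is arbitrary and $u$ is bounded in $[0,t_1]\times\overline\Omega$, there is $\alpha\in(0,1]$ such that
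\[
\int_{B_r}u(t,y)\,dy\le Cr^\alpha\quad\text{ for all }t\in[0,T_*)\text{ and }r>0.
\]
If $|x|\le2r$, then $B_r(x)\subset B_{3r}$. If $|x|>2r$, then $B_r(x)$ lies in a sector of $B_{2|x|}$ of opening at most $Cr/|x|$, so by symmetry its mass is at most $Cr|x|^{\alpha-1}\le Cr^\alpha$. Hence~\eqref{morrey} holds, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Fast diffusion: proof of Theorem~\ref{thm:fast}}\label{sec:fast}

\subsection{Reduction to a rescaled problem}

Let $\tau\in(0,1/5]$, $x_0\in\overline\Omega$, $0<\lambda\le\min\{\lambda_0,\sqrt{\tau/2}\}$ and $D=\lambda^{-1}(\Omega-x_0)$. We consider functions $n\ge0$ and $w>0$ of class $C^{1;2}_{t;x}([-2/\tau,0]\times\overline D)$, with zero normal derivatives on $\partial D$, such that
\begin{equation}\label{rescaled}
\begin{cases}
n_t\le\tau\big[\Delta n-\chi\nabla\cdot(n\nabla\log w)+w^{1/8}\big],\\
w_t=\Delta w+Vw,\qquad n\le V\le4w^{1/8},\\
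n(0,0)=w(0,0)=1.
\end{cases}
\end{equation}

\begin{prop}\label{prop}
There is $\tau_0\in(0,1/5]$, depending only on $\chi$ and $\Omega$, such that no such pair $(n,w)$ exists when $\tau\le\tau_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:fast}, from Proposition~\ref{prop}]
Let $\eta\ge\eta_0:=1/\tau_0$ and $\tau=1/\eta$. Given $T<T_*$, let $\Lambda$ be the maximum of $uv^{-1/8}$ in $[0,T]\times\overline\Omega$. Let $(t_0,x_0)$ be a point where it is attained, and denote by $u_*$ and $v_*$ the values of $u$ and $v$ there. We claim that $\Lambda$ is bounded independently of $T$.

Suppose that $\Lambda$ is large. Then $t_0\ge t_1$. Since $u_*\ge\Lambda\delta^{1/8}$, the number $\lambda=(\eta/u_*)^{1/2}$ satisfies $\lambda\le\min\{\lambda_0,\sqrt{\tau/2}\}$ and $2\lambda^2<t_1$. For $(t,x)\in[-2/\tau,0]\times\overline D$, set
\[
n(t,x)=\frac{u(t_0+t/u_*,x_0+\lambda x)}{u_*},\qquad
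w(t,x)=e^{t/u_*}\,\frac{v(t_0+t/u_*,x_0+\lambda x)}{v_*}.
\]
Note that $|t|/u_*\le2\lambda^2<t_1\le1$. From~\eqref{eq}, $w_t=\Delta w+Vw$ with $V=n+g/(u_*v)$, and
\[
n_t\le\tau\big[\Delta n-\chi\nabla\cdot(n\nabla\log w)\big]+f/u_*^2.
\]
The choice of $(t_0,x_0)$ gives
\[
n\le(v/v_*)^{1/8}\le2w^{1/8}
\quad\text{ and }\quad
\frac1{u_*}=\frac{(v/v_*)^{1/8}}{\Lambda v^{1/8}}\le\frac{2w^{1/8}}{\Lambda\delta^{1/8}}.
\]
For large $\Lambda$, we therefore have $g/(u_*v)\le2w^{1/8}$ and $f/u_*^2\le\tau w^{1/8}$. Thus~\eqref{rescaled} holds, which contradicts Proposition~\ref{prop}. None of the largeness conditions on $\Lambda$ involves $T$, so the claim is proved.

It follows that $u^8\le Cv$ in $[0,T_*)\times\overline\Omega$. By~\eqref{mass} and H\"older's inequality,~\eqref{morrey} holds with $\alpha=1$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Persistence forces growth: proof of Proposition~\ref{prop}}\label{sec:prop}

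In this subsection and in Section~\ref{sec:gradient}, the constants $C$ depend only on $\chi$ and $\Omega$, and the constants $C_A$ may also depend on $A$. We write $\Gamma$ for the Neumann heat kernel of $D$. By scaling, it satisfies~\eqref{gauss} for $t\le2/\tau$, and~\eqref{loc1}--\eqref{loc2} hold in $D$ for $r\le1$.

Set $b=\nabla\log w$ and $W=|b|^2+V$. For $\gamma\in(0,1)$, one has
\[
(\partial_t-\Delta)w^\gamma=\gamma w^\gamma\big(V+(1-\gamma)|b|^2\big)\ge\gamma(1-\gamma)\,w^\gamma W.
\]
Hence, for $-2/\tau\le t-s<t\le0$ and $x\in\overline D$,
\begin{equation}\label{kato}
\int_0^s\!\!\int_D\Gamma(\sigma,x,y)\,(w^\gamma W)(t-\sigma,y)\,dy\,d\sigma\le\frac{w(t,x)^\gamma}{\gamma(1-\gamma)}.
\end{equation}
The following lemma, proved in Section~\ref{sec:gradient}, replaces this average in space by a supremum.

\begin{lem}\label{lem:gradient}
Let $w$ be as in~\eqref{rescaled}, and let $A\ge1$, $t\in[-1/\tau-1,0]$ and $x\in\overline D$. If $w(t,x)\le A$, then
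\[
\int_0^1\max_{y\in B_{\sqrt\sigma}(x)}|\nabla w(t-\sigma,y)|^2\,d\sigma\le C_A.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop}, from Lemma~\ref{lem:gradient}]
Assume that $(n,w)$ satisfies~\eqref{rescaled}. We take $\tau$ so small that $\tau\le1/(2C_0^2)$ and $\theta:=\chi\tau/(1-\tau)\le1/8$.

\medskip\noindent\emph{Step 1: turning the advection into a reaction term.}
Let $Y=nw^\theta$. Such changes of unknown are a familiar device for triangular cross-diffusion systems. We have
\[
(\partial_t-\tau\Delta)w^\theta=\theta w^\theta\big[(1-\tau)\nabla\cdot b+(1-\tau\theta)|b|^2+V\big].
\]
By the choice of $\theta$, the terms containing $\nabla\cdot b$ cancel in the inequality for $Y$, which reads
\[
Y_t-\tau\Delta Y\le-\tau(\chi+2\theta)\,b\cdot\nabla Y+\theta Y\big[(1+\tau\chi+\tau\theta)|b|^2+V\big]+\tau w^{1/8+\theta}.
\]
Let $U=Y^2$. Then $U_t-\tau\Delta U=2Y(Y_t-\tau\Delta Y)-2\tau|\nabla Y|^2$. Since $\theta\le2\chi\tau$, Young's inequality gives
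\[
U_t-\tau\Delta U\le C\tau\,WU+2\tau\,nw^{1/8+2\theta}.
\]
Set $\omega=w^{1/8}+w^{1/2}$. As $n\le V\le4w^{1/8}$ and $0<\theta\le1/8$, we have $U\le16\,\omega$ and $nw^{1/8+2\theta}\le V\omega$. Therefore
\begin{equation}\label{eqU}
U_t-\tau\Delta U\le C\tau\,W\omega,\qquad U\le4V\omega,\qquad\partial_\nu U=0,\qquad U(0,0)=1.
\end{equation}

\medskip\noindent\emph{Step 2: the reaction term has a small effect.}
In the integrals below, functions are evaluated at $(-\sigma,y)$. Let $K(\sigma,y)=\tau\,\Gamma(\tau\sigma,0,y)$. Because the dimension is two,~\eqref{gauss} gives
\begin{equation}\label{compare}
K(\sigma,y)\le\frac{C_0}\sigma\,e^{-|y|^2/(C_0\tau\sigma)}\le C_0^2\,\Gamma(\sigma,0,y)\,e^{-|y|^2/(2C_0\tau\sigma)}.
\end{equation}
For $A\ge1$, let $E_A=\{1/A\le w\le A\}$. We have $\omega\le2(w^{1/16}+w^{9/16})$ everywhere, and the right-hand side may be multiplied by $A^{-1/16}$ outside $E_A$. Thus~\eqref{kato} at $(t,x)=(0,0)$ yields
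\begin{equation}\label{tails}
\int_0^{1/\tau}\!\!\!\int_D\Gamma(\sigma,0,y)\,W\omega\le C,\qquad
\int_0^{1/\tau}\!\!\!\int_D\Gamma(\sigma,0,y)\,W\omega\,\ind_{E_A^c}\le CA^{-1/16}.
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_0^s\!\!\int_DK\,W\omega\le CA^{-1/16}+C_A\,\tau(1+s)\quad\text{ for }0<s\le1/\tau.
\end{equation}

By~\eqref{compare} and~\eqref{tails}, the complement of $E_A$ contributes at most $CA^{-1/16}$, and the region $|y|>\sqrt\sigma$ contributes at most $Ce^{-1/(2C_0\tau)}\le C\tau$. In $E_A$, we have $W\omega\le C_A(1+|\nabla w|^2)$. Since $\int_DK\,dy=\tau$, Lemma~\ref{lem:gradient} at $(0,0)$ shows that the part of $E_A$ where $\sigma\le1$ and $|y|\le\sqrt\sigma$ contributes at most $C_A\tau$.

It remains to treat the part of $E_A$ where $\sigma\ge1$. For $y\in D$ and an integer $j\in[1,s]$, apply Lemma~\ref{lem:gradient} at $(-\sigma_1,y)$, where $\sigma_1$ is the smallest $\sigma\in[j,j+1]$ with $w(-\sigma,y)\le A$, if there is one. This gives
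\[
\int_j^{j+1}W\omega\,\ind_{E_A}\,d\sigma\le C_A.
\]
Also, $\int_D\max_{\sigma\in[j,j+1]}K(\sigma,y)\,dy\le C\tau$ by~\eqref{compare}. Summing over $j$ proves~\eqref{claim}.

Duhamel's formula,~\eqref{eqU} and~\eqref{claim} now give
\[
1\le\int_D\Gamma(\tau s,0,y)\,U(-s,y)\,dy+CA^{-1/16}+C_A\,\tau(1+s).
\]
We fix $A$ so that $CA^{-1/16}\le1/4$, and then $s_0\in(0,1]$ so that $C_As_0\le1/8$. For $\tau\le s_0$, we conclude that
\begin{equation}\label{persist}
\int_D\Gamma(\tau s,0,y)\,U(-s,y)\,dy\ge\frac12\quad\text{ for all }0<s\le S:=\frac{s_0}\tau.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Multiply~\eqref{persist} by $\tau$ and integrate over $[S/2,S]$. By~\eqref{eqU},
\[
\frac{s_0}{16}\le\int_{S/2}^S\int_DK\,V\omega.
\]
Let $A'\ge1$. Since $\tau\sigma\le1$ here,~\eqref{compare} and~\eqref{tails} show that the complement of $E_{A'}$ and the region $|y|>A'$ together contribute at most $C(A')^{-1/16}+Ce^{-(A')^2/(2C_0)}$. We fix $A'$ so that this is at most $s_0/32$. In the remaining set, $K\le2C_0/S$ and $\omega\le C_{A'}\,w/(1+w)^2$. Hence
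\begin{equation}\label{lower}
\frac1S\int_{-S}^0\int_{B_{A'}}\frac{Vw}{(1+w)^2}\,dx\,dt\ge c,
\end{equation}
where $c>0$, $s_0$ and $A'$ depend only on $\chi$ and $\Omega$.

On the other hand, the function $\Psi=w/(1+w)$ takes its values in $(0,1)$ and satisfies
\[
\Psi_t\ge\Delta\Psi+|\nabla\Psi|^2+\frac{Vw}{(1+w)^2},\qquad\partial_\nu\Psi=0.
\]
For $L>A'$, let $\zeta(x)=\min\{1,\log_+(L/|x|)/\log(L/A')\}$. Multiplying by $\zeta^2$, we get
\[
\int_D\zeta^2\frac{Vw}{(1+w)^2}\le\frac d{dt}\int_D\zeta^2\Psi+\int_D|\nabla\zeta|^2.
\]
We average over $[-S,0]$ and use~\eqref{lower} to find
\[
c\le\frac{\pi L^2\tau}{s_0}+\frac{2\pi}{\log(L/A')}.
\]
This is false if $L$ is chosen large and then $\tau$ small, in terms of $\chi$ and $\Omega$ only.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:harnack} and~\ref{lem:gradient}}\label{sec:lemmas}

\subsection{The Harnack inequality at good radii: proof of Lemma~\ref{lem:harnack}}\label{sec:harnack}

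\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
We use the notation of Section~\ref{sec:radial}. Define
\[
d(t,x)=|x|+\min\{\sqrt{T-t},1\}
\quad\text{ and }\quad
\psi(t,x)=\Big(\frac{|x|}{\rho+d(t,x)}\Big)^4.
\]
Since $d\le2\rho$ in $Q_\rho$, it is enough to prove that $\psi v\le C\beta(\rho)$ in $[0,T]\times\overline\Omega$. Let $(t_*,x_*)$ be a maximum point of $\psi v$ in this set. Put $r=|x_*|>0$, and let $v_*$, $d_*$ and $\psi_*$ be the values of $v$, $d$ and $\psi$ at that point. If $t_*\le t_1$, the bound holds because $\psi\le1$ and $\beta\ge\delta$. We thus assume that $t_*>t_1$.

We first control $v_*$ by the mass of $v$ at an earlier time. Let $h=\sigma r^2$, where $0<\sigma\le\min\{1,t_1/(2R^2)\}$ will be fixed shortly. The function $\psi$ increases with $|x|$, and $d(t,x_*)\le2d_*$ for $t\in[t_*-h,t_*]$. Therefore $\psi(t,y)\ge8^{-4}\psi_*$, and so
\begin{equation}\label{doubling}
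v(t,y)\le8^4v_*,\quad\text{ whenever }t\in[t_*-h,t_*]\text{ and }|y|\ge r/4.
\end{equation}
Take a smooth radial cut-off $\xi$ with values in $[0,1]$, equal to $0$ for $|y|\le r/4$ and to $1$ for $|y|\ge r/2$, and with $r|\nabla\xi|+r^2|\Delta\xi|\le C$. Let $P(s,y)=\Gamma(\eta s,x_*,y)$. Differentiating $s\mapsto\int_\Omega P(s,y)\xi(y)v(t_*-s,y)\,dy$, we obtain
\[
v_*\le\int_\Omega P(h,\cdot)\,\xi\,v(t_*-h,\cdot)
+\int_0^h\!\!\int_\Omega\Big[P\xi\,(uv+g)+\eta v\,\big(2\nabla P\cdot\nabla\xi+P\Delta\xi\big)\Big]dy\,ds,
\]
where $u$, $v$ and $g$ are evaluated at $(t_*-s,y)$ in the last integral.

By~\eqref{gauss}, the integral of $P(s,\cdot)$ along any circle centered at $0$ is at most $C/\sqrt s$. Since $u$ is radial, it follows from~\eqref{mass} that
\[
\int_\Omega P\xi u\,dy\le\frac C{\sqrt s}\int_{r/4}^Ru(t_*-s,r')\,dr'\le\frac C{r\sqrt s}.
\]
Together with~\eqref{gauss},~\eqref{doubling} and $v_*\ge\delta$, this bounds the double integral by $C\sqrt\sigma\,v_*$. In the first integral, the region $|y|>2r$ contributes at most $Ce^{-1/(C\sigma)}v_*$. We fix $\sigma$ so small that these two quantities add up to at most $v_*/2$. Then
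\begin{equation}\label{back}
v_*\le\frac C{r^2}\int_{B_{2r}}v(t_*-h,y)\,dy.
\end{equation}

Next, with $c=\sqrt\sigma/2$, we claim that
\begin{equation}\label{forward}
\int_{B_{2r}}v(t_*-h,y)\,dy\le C\,d_*^2\,\beta(cd_*).
\end{equation}
If $T-t_*>1$, then $d_*\ge1$, and the claim follows from~\eqref{mass} and $\beta\ge\delta$. Otherwise, $\sigma d_*^2/2\le T-t_*+h\le d_*^2$. For $(t,x)\in Q_{cd_*}$, the time $s=t-(t_*-h)$ then lies in $[\sigma d_*^2/4,d_*^2]$, and $|x-y|\le3d_*$ for all $y\in B_{2r}$. Since $v_t\ge\eta\Delta v-v$ and $d_*\le R+1$, the lower bound in~\eqref{gauss} gives
\[
v(t,x)\ge e^{-s}\int_\Omega\Gamma(\eta s,x,y)\,v(t_*-h,y)\,dy\ge\frac1{Cd_*^2}\int_{B_{2r}}v(t_*-h,y)\,dy.
\]
This proves~\eqref{forward}.

Finally, we combine~\eqref{back},~\eqref{forward} and~\eqref{good}. As $d_*\ge r$,
\[
v_*\le C\Big(\frac{d_*}r\Big)^2\Big(1+\frac\rho{d_*}\Big)^4\beta(\rho)\le C\Big(\frac{\rho+d_*}r\Big)^4\beta(\rho)=\frac{C\beta(\rho)}{\psi_*}.\qedhere
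\]
\end{proof}

\subsection{The gradient estimate: proof of Lemma~\ref{lem:gradient}}\label{sec:gradient}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
We use the notation of Section~\ref{sec:prop}. Note that $t-4\ge-2/\tau$. For $r=2^{-k}$, with $k\ge0$ an integer, and for $i\in\{1,2,4\}$, define
\[
Z_r^i=[t-ir^2,t-r^2/4]\times B_{ir}(x).
\]
Since $V\ge0$, we have $\int_D\Gamma(\sigma,x,y)\,w(t-\sigma,y)\,dy\le w(t,x)\le A$. By~\eqref{gauss},
\begin{equation}\label{L1}
\int_{B_{4r}(x)}w(s,y)\,dy\le CAr^2\quad\text{ for }s\in[t-4r^2,t-r^2/4].
\end{equation}

We first show that
\begin{equation}\label{sup}
w\le C_A\quad\text{ in }Z_r^2.
\end{equation}
In $Z_r^4$, let $d(s,y)=\min\{\sqrt{s-t+4r^2},\,4r-|y-x|\}$, so that $d\le2r$. Let $(s_*,y_*)$ be a maximum point of $d^2w$, and let $d_*>0$ and $w_*$ be the values of $d$ and $w$ there. Set
\[
\ell=\min\big\{d_*/2,\ (8w_*^{1/8})^{-1/2}\big\}\le1.
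\]
The cylinder $[s_*-\ell^2,s_*]\times B_\ell(y_*)$ is contained in $Z_r^4$, and $d\ge d_*/2$ in it. Hence $w\le4w_*$ and $V\le8w_*^{1/8}\le\ell^{-2}$ in this cylinder. From~\eqref{loc1} and~\eqref{L1},
\[
w_*\le CAr^2\ell^{-2}\le CAr^2\big(d_*^{-2}+w_*^{1/8}\big).
\]
Since $r\le1$ and $d_*\le2r$, Young's inequality gives $d_*^2w_*\le C_Ar^2$. As $d\ge r$ in $Z_r^2$, this proves~\eqref{sup}.

In $Z_r^2$, we now have $Vw\le C_A$, $|\nabla w|^2\le C_A\,w^{1/2}W$ and $\Gamma(t-s,x,y)\ge1/(Cr^2)$. Applying~\eqref{loc2} with radius $r$ at each point of $Z_r^1$, we obtain
\[
r^2\max_{Z_r^1}|\nabla w|^2\le C_A\iint_{Z_r^2}\Gamma(t-s,x,y)\,(w^{1/2}W)(s,y)\,dy\,ds+C_Ar^4.
\]
The integral in the statement is at most the sum of the left-hand sides over $r=2^{-k}$. No point belongs to more than two of the sets $Z_r^2$. By~\eqref{kato} with $\gamma=1/2$, the sum of the right-hand sides is therefore at most $C_A$.
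\end{proof}

\end{document}
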